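\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\def\H{{\rm H}}
\def\Br{{\rm Br}}
\def\TR{{\rm TR}}
\def\Lie{{\rm Lie}}
\def\Ker{{\rm Ker}}
\def\Im{{\rm Im}}
\def\Pic{{\bf Pic}}
\def\bHom{{\bf Hom}}
\def\bH{{\bf H}}
\def\bU{{\bf U}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\sA{{\mathcal A}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fq{{\mathfrak q}}

\title{Domino numbers of derived equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antieau and Bragg proved that the domino numbers and the Hodge--Witt numbers are derived invariants of smooth projective varieties of dimension at most 3 in characteristic $p$. We show that both statements fail in dimension 4, for every $p$. For $p\neq2$ and $d\geqslant4$ we prove that the only domino numbers preserved by all derived equivalences of $d$-folds are $T^{0,d}$ and its dual. For $p\neq2$, finiteness of the $p$-torsion of the Brauer group is not preserved either. By contrast, the Hodge--Witt property is a derived invariant when $d\leqslant p+1$.
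\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $k$ of characteristic $p>0$. The groups $\H^j(X,W\Omega^i)$ need not be finitely generated over the ring of Witt vectors $W=W(k)$. How much of this failure can be read from the derived category of $X$?

The failure is measured by the {\em domino numbers} $T^{i,j}(X)$ of Illusie and Raynaud \cite{IR}, where $0\leqslant i\leqslant d-2$ and $2\leqslant j\leqslant d$. The variety is called {\em Hodge--Witt} if they all vanish. The first of them has a classical meaning: $T^{0,2}(X)$ is the dimension of the unipotent part of the Brauer group, so it is zero exactly when $\Br(X)[p]$ is finite. Ekedahl \cite{Ek3} combined the domino numbers with the slope numbers $m^{i,j}$, which depend only on the slopes of crystalline cohomology, into the {\em Hodge--Witt numbers}
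\begin{equation}
h_W^{i,j}=m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}. \label{hw}
\end{equation}

Using topological Hochschild homology, Antieau and Bragg proved that all $T^{i,j}$ and all $h_W^{i,j}$ are derived invariants when $d\leqslant3$, see \cite[Thm.~1.2]{AB}. Matsumoto \cite[Thm.~4.3]{Ma} proved that the Hodge--Witt property is a derived invariant when $p$ is large; his bound is greater than $2d+1$. In the opposite direction, Addington and Bragg \cite{AdB} found derived equivalent threefolds in characteristic 3 with different Hodge numbers. In an appendix to their paper, Petrov gave examples of higher dimension in every characteristic, which are dual abelian schemes obtained by approximating quotient stacks. Their Hodge and Hodge--Witt numbers coincide, so the theorem of Antieau and Bragg cannot hold in all dimensions. This leaves two questions: in which dimension does it first fail, and which domino numbers remain invariant beyond that dimension?

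We answer the first question for all $p$, and the second for odd $p$. Our results are as follows.

\begin{itemize}
\item For every $p$ there are derived equivalent fourfolds $X$ and $Y$ for which
$$T^{0,2}(Y)-T^{0,2}(X)=h_W^{0,2}(Y)-h_W^{0,2}(X)$$
is as large as we please, see Theorem \ref{four}. Thus the bound $d\leqslant3$ is sharp in every characteristic.

\item For $p\neq2$ and $d\geqslant4$, the number $T^{i,j}$ is a derived invariant of $d$-folds if and only if $(i,j)$ is $(0,d)$ or $(d-2,2)$, see Theorem \ref{all}.

\item For $p\neq2$ there are derived equivalent fivefolds such that the $p$-torsion of the Brauer group is finite for one and infinite for the other, see Theorem \ref{brauer}.

\item If $d\leqslant p+1$, then each sum $\sum_{j-i=c}T^{i,j}$ is a derived invariant (Theorem \ref{sums}). Hence the Hodge--Witt property is a derived invariant for $d\leqslant p+1$, and ordinarity is a derived invariant for $d\leqslant p$ (Corollary \ref{HW}). This improves the range in \cite{Ma}.
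\end{itemize}

The examples come from a complete family of abelian surfaces whose general member has $p$-rank 1. Dividing it by the closure of the generic multiplicative subgroup of order $p$, we obtain an abelian scheme which receives many homomorphisms from $\alpha_p$, while its dual receives none. The total spaces are derived equivalent threefolds, and only one of them has a reduced Picard scheme. Their domino numbers agree, but this is no longer so after taking the product with a supersingular elliptic curve. The idea of creating a positive subbundle of the Lie algebra by an isogeny of height one goes back to Moret-Bailly \cite{MB}, who applied it to supersingular families.

\section{Preliminaries}

\subsection{Notation}

A {\em variety} is a connected smooth projective scheme over $k$. Two varieties are {\em derived equivalent} if there is a $k$-linear exact equivalence between their bounded derived categories of coherent sheaves. Such an equivalence has a Fourier--Mukai kernel by Orlov's theorem. Derived equivalent varieties have the same dimension, and remain derived equivalent after taking the product with a third variety.

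We write $G^\vee$ for the dual of an abelian scheme or of a finite flat commutative group scheme $G$, and $\Pic_X$ for the Picard scheme of $X$ over $k$. We fix a supersingular elliptic curve $E$ and an ordinary elliptic curve $E_0$ over $k$.

\subsection{Domino numbers}

We list the facts that we need; a recent exposition is \cite[\S2]{Zh}. Let $\Lambda=W_\sigma[[V]]$, where $\sigma$ is the Frobenius of $W$ and $aV=V\sigma(a)$.

Let $X$ be a variety of dimension $d$. By \cite[Ch.~I, II]{IR} there is a functorial filtration by $\Lambda$-submodules
\begin{equation}
0\subset F^\infty B^{i,j}\subset V^{-\infty}Z^{i,j}\subset\H^j(X,W\Omega^i),
\qquad F^\infty B^{i,j}=\bigcup_{n\geqslant0}F^nd\,\H^j(X,W\Omega^{i-1}). \label{filt}
\end{equation}
The first graded piece is killed by a power of $V$. The second is finitely generated over $W$. The third is an iterated extension of $T^{i,j}(X)$ copies of $k_\sigma[[V]]$.

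Ekedahl's duality \cite[Ch.~IV]{Ek1} gives
\begin{equation}
T^{i,j}=T^{d-2-i,\,d+2-j}. \label{dual}
\end{equation}
In particular, $T^{i,j}=0$ outside the range $0\leqslant i\leqslant d-2$, $2\leqslant j\leqslant d$. A special case of Crew's formula \cite{Cr} is
\begin{equation}
\chi(X,\O_X)=\sum_j(-1)^j\big(m^{0,j}+T^{0,j}\big). \label{crew}
\end{equation}

Define
$$P_X(x,y)=\sum_{i,j}T^{i,j}(X)\,x^iy^{j-2}\in\Z[x,y].$$
The de Rham--Witt cohomology complexes of $\P^1$ and $E_0$ are direct sums of shifts of the unit object $W$. Thus the K\"unneth formula \cite{Ek2} gives
\begin{equation}
P_{X\times\P^1}=(1+xy)P_X,\qquad P_{X\times E_0}=(1+x)(1+y)P_X. \label{kun}
\end{equation}

\subsection{The unipotent part of the Brauer group of a product}

Let $q$ be a power of $p$. The \'etale sheaf on perfect $k$-schemes associated to $S\mapsto\H^j_{\rm fppf}(X_S,\mu_q)$ is represented by a quasi-algebraic group $\bH^j(X,\mu_q)$, see \cite[Lemma 1.8]{Mi}. Let $\bH^j(X,\Z_p(1))$ be the limit over $q$. By \cite[IV.3]{IR}, the group $\bH^2(X,\Z_p(1))$ has dimension 0, and the identity component $\bU_X$ of $\bH^3(X,\Z_p(1))$ is unipotent of dimension $T^{0,2}(X)$. More precisely, $\bU_X$ is functorially the identity component of the kernel of $F-1$ on $F^\infty B^{1,2}$. The exact sequence
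$$0\to\bH^2(X,\Z_p(1))/q\to\bH^2(X,\mu_q)\to\bH^3(X,\Z_p(1))[q]\to0$$
shows that $\dim\bH^2(X,\mu_q)=\dim\bU_X[q]$. Hence
\begin{equation}
T^{0,2}(X)=\dim\bH^2(X,\mu_q)\quad\text{for all large }q. \label{flat}
\end{equation}
By the Kummer sequence, $\Br(X)[p]$ is the quotient of $\H^2_{\rm fppf}(X,\mu_p)$ by a finite group. Thus it is finite if and only if $T^{0,2}(X)=0$.

The next lemma is a form of the K\"unneth formula of Skorobogatov \cite{Sk}. It allows us to measure $\bU_X$ by homomorphisms of finite group schemes, as is done for abelian varieties in \cite[\S2.1]{GSY}. We write $\bHom$ for the quasi-algebraic group of homomorphisms.

\begin{lem} \label{prod}
Let $Z$ be a variety and let $C$ be an elliptic curve. There is an exact sequence of quasi-algebraic groups, functorial in $Z$ and $C$,
$$0\to\bH^2(Z,\mu_q)\oplus\bHom(C[q],\Pic_Z)\to\bH^2(Z\times C,\mu_q)\to\Z/q.$$
If $C$ is ordinary, then $\bHom(C[q],\Pic_Z)$ is finite.
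\end{lem}
{\em Proof.} Let $S$ be a perfect $k$-scheme, and let $\pi\colon Z_S\times C\to Z_S$ be the projection. In the fppf topology we have
$$\pi_*\mu_q=\mu_q,\qquad R^1\pi_*\mu_q=C[q]^\vee,\qquad R^2\pi_*\mu_q=\Z/q.$$
The origin of $C$ splits off $\mu_q$ from $R\pi_*\mu_q$. The Leray spectral sequence therefore gives an exact sequence
$$0\to\H^2(Z_S,\mu_q)\oplus\H^1(Z_S,C[q]^\vee)\to\H^2(Z_S\times C,\mu_q)\to\H^0(S,\Z/q).$$
Since $Z$ has a $k$-point, by \cite[Prop.~6.2.1]{Ra} the quotient of $\H^1(Z_S,C[q]^\vee)$ by $\H^1(S,C[q]^\vee)$ is ${\rm Hom}_S(C[q],\Pic_Z)$. A torsor under a finite commutative group $k$-scheme over a perfect scheme is trivial \'etale locally. Sheafifying in $S$, we get the required sequence.

If $C$ is ordinary, then $C[q]\simeq\mu_q\times\Z/q$. Both factors have only finitely many homomorphisms to the finite group scheme $\Pic_Z[q]$. \hfill$\Box$

\section{Derived invariants from dominoes}

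Hesselholt \cite{He} constructed an isomorphism $\TR_*(R)\cong W\Omega^*_R$ for smooth $k$-algebras $R$, compatible with products, $F$, $V$ and $d$. It gives the descent spectral sequence
\begin{equation}
{\rm E}_2^{i,j}=\H^j(X,W\Omega^i)\ \Rightarrow\ \TR_{i-j}(X), \label{ss}
\end{equation}
in which $d_s$ has bidegree $(s-1,s)$. We use the following facts from \cite[\S3]{AB}: (\ref{ss}) is a spectral sequence of derived $V$-complete Dieudonn\'e modules, hence of $\Lambda$-modules, and the Dieudonn\'e modules $\TR_n(X)$ are derived invariants.

The following application of Adams operations is of a standard kind.

\begin{lem} \label{adams}
In $(\ref{ss})$ we have $d_s=0$ for $2\leqslant s<p$.
\end{lem}
{\em Proof.} We can assume that $p$ is odd. Let $r$ be a positive integer which is a primitive root modulo $p$. The $r$-th power map of the circle induces a multiplicative endomorphism $\psi^r$ of $\TR(R)$, natural in the commutative ring $R$. It commutes with the restriction and Frobenius maps, see \cite[\S10]{ABG}. It is equivariant with respect to the $r$-th power map of the circle, so $\psi^rd=rd\psi^r$.

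On $\TR_0(R)=W(R)$ the map $\psi^r$ preserves the ghost components. By naturality it is the identity. Since $W\Omega^*_R$ is topologically generated by $W(R)$ and $dW(R)$, the map $\psi^r$ acts on $W\Omega^i_R$ as $r^i$. Thus the differential $d_s$ leaving ${\rm E}_s^{i,j}$ is killed by $r^i(r^{s-1}-1)$. This is a $p$-adic unit for $2\leqslant s<p$. \hfill$\Box$

\begin{theo} \label{sums}
Let $X$ and $Y$ be derived equivalent varieties of dimension $d$.

{\rm(i)} We have $T^{0,d}(X)=T^{0,d}(Y)$ and $T^{d-2,2}(X)=T^{d-2,2}(Y)$.

{\rm(ii)} If $d\leqslant p+1$, then for every $c\in\Z$ we have
$$\sum_{j-i=c}T^{i,j}(X)=\sum_{j-i=c}T^{i,j}(Y).$$
\end{theo}
{\em Proof.} Call a $\Lambda$-module $M$ {\em negligible} if $V^nM$ is finitely generated over $W$ for some $n$. This property passes to submodules and quotients. It also passes to extensions. Indeed, if $M'\subset M$ and $M/M'$ are negligible, then $V^nM\subset M'+L$ for some $n$ and some finitely generated $W$-module $L$, and then $V^{n+n'}M\subset V^{n'}M'+V^{n'}L$ for all $n'$.

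Let $\ell(M)$ be the length of $M$ in the quotient of the category of $\Lambda$-modules by the negligible ones. The module $k_\sigma[[V]]$ is not negligible, and its non-zero submodules have finite codimension, so $\ell(k_\sigma[[V]])=1$. From (\ref{filt}) we obtain
$$\ell(\H^j(X,W\Omega^i))=T^{i,j}(X).$$

For degree reasons, (\ref{ss}) gives $\TR_{-d}(X)\cong\H^d(X,W\O)$. Hence $T^{0,d}(X)=\ell(\TR_{-d}(X))$. Together with (\ref{dual}) this proves (i).

Assume $d\leqslant p+1$. By Lemma \ref{adams} a non-zero differential raises $j$ by at least $p\geqslant d-1$. Its source thus has $j\leqslant1$, and so is negligible. Hence (\ref{ss}) degenerates in the quotient category, and $\ell(\TR_{-c}(X))=\sum_{j-i=c}T^{i,j}(X)$. This proves (ii). \hfill$\Box$

\medskip

For $d\leqslant3$, part (ii) and (\ref{dual}) give back the invariance of all domino numbers proved in \cite{AB}. Part (i) uses the same corner of (\ref{ss}) as \cite[Prop.~1.1]{AB}.

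\begin{cor} \label{HW}
Let $X$ and $Y$ be derived equivalent varieties of dimension $d$. If $d\leqslant p+1$ and $X$ is Hodge--Witt, then so is $Y$. If $d\leqslant p$ and $X$ is ordinary, then so is $Y$.
\end{cor}
{\em Proof.} The first statement holds because domino numbers are non-negative. By \cite[Prop.~III.7.2]{Ek2}, a product of two varieties is Hodge--Witt if and only if one factor is ordinary and the other is Hodge--Witt. Thus $X$ is ordinary if and only if $X\times E$ is Hodge--Witt, and the second statement follows from the first. \hfill$\Box$

\section{Abelian surfaces of $p$-rank one}

\subsection{A complete family}

\begin{lem} \label{family}
There exist a smooth projective connected curve $B$ over $k$, a principally polarised abelian scheme $\sA\to B$ of relative dimension $2$, and a point $b\in B(k)$, with the following properties: the generic fibre has $p$-rank $1$, and $\sA_b$ has $p$-rank $0$ and $a$-number $1$.
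\end{lem}
{\em Proof.} Let $\mathcal M$ be the moduli scheme over $k$ of principally polarised abelian surfaces with a full level structure of some level at least 3 and prime to $p$. Let $\mathcal M^*$ be its minimal compactification, which is projective of dimension 3, see \cite[Ch.~V]{FC}. The Hasse invariant extends to $\mathcal M^*$, and its zero set $\Sigma$ has pure dimension 2. A boundary point lies in $\Sigma$ only if the abelian part of the corresponding semiabelian surface is a supersingular elliptic curve. Hence $\Sigma\setminus\mathcal M$ is finite.

The locus $\Sigma_0\subset\Sigma$ of $p$-rank 0 is a curve, and it contains a point $x$ with $a$-number 1, see \cite{KO}. Choose a hypersurface which passes through $x$, avoids $\Sigma\setminus\mathcal M$, and contains no irreducible component of $\Sigma$ or of $\Sigma_0$. Its intersection with $\Sigma$ is a complete curve in $\mathcal M$ that meets $\Sigma_0$ in a finite set. Let $B$ be the normalisation of a component through $x$, and let $b$ be a point over $x$. \hfill$\Box$

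\subsection{The Lie algebra}

Let $\sA\to B$ be as in Lemma \ref{family}, and let $F$ now denote the absolute Frobenius of $B$. The $p$-th power operation on the vector bundle $\fg=\Lie(\sA/B)$ is a linear map
$$\gamma\colon F^*\fg\to\fg.$$
At the generic point, $\gamma$ has rank 1 and is not nilpotent. At $b$ it has rank 1 and is nilpotent. Define three line bundles on $B$:
$$\fk=\Ker(\gamma),\qquad\fm=\text{the saturation of $\Im(\gamma)$ in $\fg$},\qquad\fq=\fg/\fm.$$

\begin{prop} \label{degrees}
We have $\deg(\fq)>0$, $\deg(\fg)<0$ and $\H^0(B,\fg)=0$.
\end{prop}
{\em Proof.} We first show that $\fk\cong\fq^{-1}$. Write $f\colon\sA\to B$ for the structure map. The polarisation identifies $\fg$ with $R^1f_*\O_\sA$, and $\gamma$ with the map induced by Frobenius, see \cite[\S15]{Mum}. It also gives a perfect alternating pairing on $\mathcal H=\H^1_{\rm dR}(\sA/B)$. The Hodge subbundle $\mathcal E$ and the conjugate subbundle $\mathcal D$ are Lagrangian. We have $\mathcal H/\mathcal E=\fg$ and $\mathcal D=F^*\fg$, and $\gamma$ is the composition $\mathcal D\to\mathcal H\to\mathcal H/\mathcal E$. Thus $\fq$ is the torsion-free quotient of $\mathcal H/(\mathcal D+\mathcal E)$, and its dual is
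$$(\mathcal D+\mathcal E)^\perp=\mathcal D\cap\mathcal E=\fk.$$

Now compare the line subbundles $\fk$ and $F^*\fm$ of $F^*\fg$. They are distinct at the generic point, because $\gamma$ is not nilpotent there. In a neighbourhood of $b$ the rank of $\gamma$ is constant, so $\fk_b=\Ker(\gamma_b)$ and $\fm_b=\Im(\gamma_b)$. Since $\gamma_b$ is nilpotent, the two subbundles agree at $b$. Therefore both maps
$$\fk\to F^*\fg\to F^*\fq,\qquad\gamma\colon F^*\fm\to\fm$$
are non-zero and vanish at $b$. The first gives $-\deg(\fq)<p\deg(\fq)$, so $\deg(\fq)>0$. The second gives $p\deg(\fm)<\deg(\fm)$, so $\deg(\fm)<0$.

Thus $F^*\fg$ is an extension of $\Im(\gamma)\subset\fm$ by $\fk$, and both are line bundles of negative degree. Hence $\deg(\fg)<0$ and $\H^0(B,F^*\fg)=0$. Since $B$ is reduced, this implies $\H^0(B,\fg)=0$. \hfill$\Box$

\subsection{Two dual abelian schemes}

The subbundle $\fm\subset\fg$ is stable under the $p$-th power operation. It is therefore the Lie algebra of a finite flat subgroup $M$ of order $p$ in the Frobenius kernel $\sA[F]$. Define $A=\sA/M$. Let $Z$ be the total space of $A$, and let $Z'$ be the total space of $A^\vee$. These are smooth projective threefolds. They are derived equivalent by Mukai's theorem for abelian schemes \cite[Thm.~1.1]{Muk}.

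The zero sections give decompositions
$$\Pic_Z\cong\Pic_B\times Q,\qquad\Pic_{Z'}\cong\Pic_B\times Q',$$
where $Q(S)=\Pic_{A/B}(B\times S)$ and $Q'(S)=\Pic_{A^\vee/B}(B\times S)$ for any $k$-scheme $S$.

\begin{prop} \label{pic}
Let $m=\dim_k\H^0(B,\fq)$.

{\rm(i)} The bundle $\Lie(A^\vee/B)$ has negative degree and no non-zero sections. The group scheme $Q$ is \'etale.

{\rm(ii)} The group scheme $Q'$ contains a subgroup isomorphic to $\alpha_p^m$, on which the automorphism $[-1]$ of $A^\vee$ acts as $-1$.

{\rm(iii)} The family $\sA\to B$ can be chosen so that $m$ is arbitrarily large.
\end{prop}
{\em Proof.} (i) The $p$-th power operation on $\fm$ is non-zero, so the generic fibre of $M$ is of multiplicative type. The isogeny $A^\vee\to\sA^\vee\cong\sA$ has kernel $M^\vee$, so it is \'etale over the generic point of $B$. Thus $\Lie(A^\vee/B)$ is a subsheaf of $\fg$ of rank 2, and the first statement follows from Proposition \ref{degrees}. We deduce that $\Lie(Q)=\H^0(B,\Lie(A^\vee/B))=0$.

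(ii) The group scheme $N=\sA[F]/M$ is a closed subgroup of $A$ of height one. Its Lie algebra is $\fq$, with zero $p$-th power operation. Hence the evaluation map $\H^0(B,\fq)\otimes_k\O_B\to\fq$ is the differential of a homomorphism
$$\alpha_p^m\times B\to N\subset A=\Pic^0_{A^\vee/B}.$$
We can view it as a homomorphism $\alpha_p^m\to Q'$. On Lie algebras it is the inclusion of $\H^0(B,\fq)$ in $\H^0(B,\Lie(A/B))$, so it is a closed immersion. Finally, $[-1]^*$ acts on $\Pic^0_{A^\vee/B}$ as $-1$.

(iii) Pull the family back along the relative Frobenius $B^{(1/p^r)}\to B$. This preserves the properties in Lemma \ref{family} and the genus of the base, and multiplies $\deg(\fq)>0$ by $p^r$. It remains to apply the Riemann--Roch theorem. \hfill$\Box$

\section{Derived equivalent varieties}

\subsection{Fourfolds}

Define $X=Z\times E$ and $Y=Z'\times E$. These are derived equivalent fourfolds. Write
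$$\delta^{i,j}=T^{i,j}(Y)-T^{i,j}(X),\qquad n=\delta^{0,2}.$$

\begin{theo} \label{four}
For any $p$ we have $n\geqslant m$ and
$$h_W^{0,2}(Y)-h_W^{0,2}(X)=\delta^{0,3}=n.$$
In particular, neither the domino numbers nor the Hodge--Witt numbers are derived invariants of varieties of dimension $d$, for any $d\geqslant4$. If $p\neq2$, then
\begin{equation}
P_Y-P_X=n(1-x)(1+y)(1-xy). \label{delta}
\end{equation}
\end{theo}
{\em Proof.} Let $q$ be a large power of $p$. By (\ref{flat}) and Lemma \ref{prod} we have
\begin{align*}
T^{0,2}(X)&=T^{0,2}(Z)+\dim\bHom(E[q],\Pic_B)+\dim\bHom(E[q],Q),\\
T^{0,2}(Y)&=T^{0,2}(Z')+\dim\bHom(E[q],\Pic_B)+\dim\bHom(E[q],Q').
\end{align*}
Since $Z$ and $Z'$ are derived equivalent threefolds, $T^{0,2}(Z)=T^{0,2}(Z')$ by \cite[Thm.~1.2]{AB}. As $E[q]$ is connected and $Q$ is \'etale, we have $\bHom(E[q],Q)=0$. There is a surjection $E[q]\to\alpha_p$, so by Proposition \ref{pic} (ii) the group $\bHom(E[q],Q')$ contains $\bHom(\alpha_p,\alpha_p^m)$, which has dimension $m$. Hence $n\geqslant m$.

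The abelian schemes $A$ and $A^\vee$ are isogenous, so there are finite surjective morphisms $X\to Y$ and $Y\to X$. They induce injective maps on rational crystalline cohomology. Thus $X$ and $Y$ have the same slope numbers, and (\ref{hw}) gives $h_W^{0,2}(Y)-h_W^{0,2}(X)=n$. Both varieties have $\chi(\O)=0$, because of the factor $E$. From (\ref{crew}) we get $\delta^{0,2}-\delta^{0,3}+\delta^{0,4}=0$. By Theorem \ref{sums} (i) we have $\delta^{0,4}=0$, so $\delta^{0,3}=n$.

Taking the product with $(\P^1)^{d-4}$ changes neither $T^{0,2}$ nor $m^{0,2}$. In view of Proposition \ref{pic} (iii), this gives counterexamples in every dimension $d\geqslant4$.

Now let $p\neq2$, so that $4\leqslant p+1$. By (\ref{dual}) we have $\delta^{2,4}=\delta^{2,3}=n$, $\delta^{2,2}=0$ and $\delta^{1,2}=\delta^{1,4}$. Theorem \ref{sums} (ii) with $c=3$ and $c=2$ gives
$$\delta^{0,3}+\delta^{1,4}=0,\qquad\delta^{0,2}+\delta^{1,3}+\delta^{2,4}=0.$$
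Hence $\delta^{1,2}=\delta^{1,4}=-n$ and $\delta^{1,3}=-2n$. We obtain
$$P_Y-P_X=n(1+y-x-2xy-xy^2+x^2y+x^2y^2),$$
which is (\ref{delta}). \hfill$\Box$

\subsection{Varieties of arbitrary dimension}

\begin{theo} \label{all}
Assume $p\neq2$. Let $d\geqslant4$, $0\leqslant i\leqslant d-2$ and $2\leqslant j\leqslant d$. Then $T^{i,j}$ is a derived invariant of varieties of dimension $d$ over $k$ if and only if $(i,j)=(0,d)$ or $(i,j)=(d-2,2)$.
\end{theo}
{\em Proof.} These two numbers are invariant by Theorem \ref{sums} (i). Let $(i,j)$ be any other pair, and suppose that $T^{i,j}$ is invariant.

Write $d=4+e$ and $t=xy$. Take $X$ and $Y$ as above with $n>0$, and multiply both by $E_0^a\times(\P^1)^{e-a}$, where $0\leqslant a\leqslant e$. By (\ref{kun}) this multiplies (\ref{delta}) by $(1+t+x+y)^a(1+t)^{e-a}$. Taking linear combinations, we see that the coefficient of $x^iy^{j-2}$ is zero in each of the polynomials
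$$R_a=\big((1-t)^2+(y-x)(1-t)\big)(x+y)^a(1+t)^{e-a},\qquad0\leqslant a\leqslant e.$$
Write $x^iy^{j-2}=z^ct^u$, where $z$ is $x$ or $y$, and $c,u\geqslant0$. Then $c+u\leqslant e+2$. The two excluded pairs are those with $c=e+2$, so $c\leqslant e+1$. The monomials of $R_a$ of the form $z^ct^v$, where $v\geqslant0$, add up to $z^cR_{a,c}(t)$ for some polynomial $R_{a,c}$. The coefficient of $t^u$ in $R_{a,c}$ must be zero. We consider three cases.

\smallskip

(1) Let $c=e+1$. Then $R_{e,c}=\pm(1-t)$ and $u\leqslant1$, a contradiction.

\smallskip

(2) Let $1\leqslant c\leqslant e$, and put $h=e-c$. Then
$$R_{c-1,c}=\pm(1-t)(1+t)^{h+1},\qquad R_{c,c}=(1-t)^2(1+t)^h.$$
Write $(1-t)(1+t)^h=\sum b_vt^v$. We get $b_u+b_{u-1}=b_u-b_{u-1}=0$, so $b_u=b_{u-1}=0$. But $b_0=1$, $b_{h+1}=-1$, and for $0\leqslant v\leqslant h+1$ the number $b_v=\binom hv-\binom h{v-1}$ vanishes only if $2v=h+1$. Since $0\leqslant u\leqslant h+2$, this is a contradiction.

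\smallskip

(3) Let $c=0$. Duality (\ref{dual}) replaces $u$ by $e+2-u$, so we can assume that $2u\leqslant e+2$. For $0\leqslant2s\leqslant e$ we have
$$R_{2s,0}=\binom{2s}{s}t^s(1-t)^2(1+t)^{e-2s}.$$
If $2u\leqslant e$, the coefficient of $t^u$ is non-zero for $s=u$. Otherwise take $s=u-1$. Then $e-2s$ is 0 or 1, and the coefficient of $t^u$ is $\binom{2s}{s}(e-2s-2)\neq0$. This contradiction finishes the proof. \hfill$\Box$

\subsection{Finiteness of the Brauer group}

In Theorem \ref{four} we only controlled the difference of two values of $T^{0,2}$. A quadratic twist removes their common part, at the cost of one more dimension.

\begin{theo} \label{brauer}
Assume $p\neq2$. For every $m_0\geqslant1$ there are derived equivalent fivefolds $X_5$ and $Y_5$ over $k$ such that $T^{0,2}(X_5)=0$ and $T^{0,2}(Y_5)\geqslant m_0$. In particular, $\Br(X_5)[p]$ is finite and $\Br(Y_5)[p]$ is infinite.
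\end{theo}
{\em Proof.} Choose $\sA\to B$ with $m\geqslant m_0$. The fourfolds $X$ and $Y$ are dual abelian schemes over $B$. Let $\iota$ denote the involution $[-1]$ on either of them, and let $\tau$ be the translation by a point of order 2 on $E_0$. Define
$$X_5=(X\times E_0)/(\iota,\tau),\qquad Y_5=(Y\times E_0)/(\iota,\tau).$$
These are abelian schemes over $B\times(E_0/\tau)$, obtained from the pullbacks of $X$ and $Y$ by the same quadratic twist. Hence they are dual to each other, and are derived equivalent by \cite[Thm.~1.1]{Muk}.

We use the superscript $+$ for the invariants of an involution. Since $p$ is odd, we have $\bH^2(X_5,\mu_q)=\bH^2(X\times E_0,\mu_q)^+$. By Lemma \ref{prod}, the pullback $\bH^2(X,\mu_q)\to\bH^2(X\times E_0,\mu_q)$ is injective with finite cokernel, and it is equivariant. Applying Lemma \ref{prod} once more, we obtain for large $q$
\begin{equation}
T^{0,2}(X_5)=\dim\bH^2(Z,\mu_q)^++\dim\bHom(E[q],\Pic_Z)^+. \label{plus}
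\end{equation}
The same formula holds for $Y_5$, with $Z'$ in place of $Z$. Since $\iota$ acts as $-1$ on $E$, the last group consists of the homomorphisms $\varphi$ such that $[-1]^*\circ\varphi=-\varphi$. By Proposition \ref{pic} (ii) we get $T^{0,2}(Y_5)\geqslant m$.

It remains to show that both terms of (\ref{plus}) vanish for $Z$. By Proposition \ref{pic} (i), every homomorphism $E[q]\to\Pic_Z$ factors through $\Pic_B$, where $[-1]^*$ acts trivially. Thus the second term is zero.

Write $\mathcal L=\Lie(A^\vee/B)$. The Leray spectral sequence of $A\to B$ gives an exact sequence
$$0\to\H^1(B,\mathcal L)\to\H^2(Z,\O)\to\H^0(B,\wedge^2\mathcal L)\to0.$$
The last group is zero since $\deg(\mathcal L)<0$, and $[-1]$ acts as $-1$ on the first. Hence $\H^2(Z,\O)^+=0$. By induction $\H^2(Z,W_r\O)^+=0$ for all $r$, so $\H^2(Z,W\O)^+=0$. It follows that $(F^\infty B^{1,2})^+=0$, and therefore $\bU_Z^+=0$. Thus the first term of (\ref{plus}) is zero too. \hfill$\Box$

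\section{Open questions}

The differential $d_p$ in (\ref{ss}) can be non-zero, see \cite{ABM}, so our proof of Corollary \ref{HW} does not extend to all dimensions.

\begin{ques}
Is the Hodge--Witt property a derived invariant when $d\geqslant p+2$?
\end{ques}

The same differential is the only reason for excluding $p=2$ from Theorem \ref{all}: in this case we have not determined $\delta^{1,2}$ and $\delta^{1,3}$.

\begin{ques}
Does formula $(\ref{delta})$ hold for $p=2$?
\end{ques}

Finiteness of $\Br(X)[p]$ is a derived invariant for $d\leqslant3$. For odd $p$ it is not one for $d\geqslant5$.

\begin{ques}
Is finiteness of $\Br(X)[p]$ a derived invariant of fourfolds?
\end{ques}

\begin{thebibliography}{ABM}

\bibitem[AdB]{AdB} N. Addington and D. Bragg. Hodge numbers are not derived invariants in positive characteristic. With an appendix by A. Petrov. arXiv:2106.09949.

\bibitem[ABG]{ABG} V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson and M. Mandell. Topological cyclic homology via the norm. {\em Doc. Math.} {\bf 23} (2018).

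\bibitem[ABM]{ABM} B. Antieau, B. Bhatt and A. Mathew. Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$. {\em Forum Math. Sigma} {\bf 9} (2021).

\bibitem[AB]{AB} B. Antieau and D. Bragg. Derived invariants from topological Hochschild homology. {\em Algebr. Geom.} {\bf 9} (2022). arXiv:1906.12267.

\bibitem[Cr]{Cr} R. Crew. On torsion in the slope spectral sequence. {\em Compositio Math.} {\bf 56} (1985).

\bibitem[Ek1]{Ek1} T. Ekedahl. On the multiplicative properties of the de Rham--Witt complex. I. {\em Ark. Mat.} {\bf 22} (1984).

\bibitem[Ek2]{Ek2} T. Ekedahl. On the multiplicative properties of the de Rham--Witt complex. II. {\em Ark. Mat.} {\bf 23} (1985).

\bibitem[Ek3]{Ek3} T. Ekedahl. {\em Diagonal complexes and $F$-gauge structures.} Hermann, 1986.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai. {\em Degeneration of abelian varieties.} Springer, 1990.

\bibitem[GSY]{GSY} L. Grammatica, A.N. Skorobogatov and Y. Yang. Brauer groups of abelian varieties over fields of finite characteristic. arXiv:2511.08840.

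\bibitem[He]{He} L. Hesselholt. On the $p$-typical curves in Quillen's $K$-theory. {\em Acta Math.} {\bf 177} (1996).

\bibitem[IR]{IR} L. Illusie and M. Raynaud. Les suites spectrales associ\'ees au complexe de de Rham--Witt. {\em Publ. Math. IH\'ES} {\bf 57} (1983).

\bibitem[KO]{KO} T. Katsura and F. Oort. Families of supersingular abelian surfaces. {\em Compositio Math.} {\bf 62} (1987).

\bibitem[Ma]{Ma} K. Matsumoto. Derived invariants and motives, Part II: integral derived invariants and some applications. arXiv:2206.04826.

\bibitem[Mi]{Mi} J.S. Milne. Values of zeta functions of varieties over finite fields. {\em Amer. J. Math.} {\bf 108} (1986).

\bibitem[MB]{MB} L. Moret-Bailly. Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$. {\em Ast\'erisque} {\bf 86} (1981).

\bibitem[Muk]{Muk} S. Mukai. Fourier functor and its application to the moduli of bundles on an abelian variety. {\em Adv. Stud. Pure Math.} {\bf 10} (1987).

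\bibitem[Mum]{Mum} D. Mumford. {\em Abelian varieties.} Oxford University Press, 1970.

\bibitem[Ra]{Ra} M. Raynaud. Sp\'ecialisation du foncteur de Picard. {\em Publ. Math. IH\'ES} {\bf 38} (1970).

\bibitem[Sk]{Sk} A.N. Skorobogatov. Boundedness of the $p$-primary torsion of the Brauer group of products of varieties. Preprint, 2024.

\bibitem[Zh]{Zh} Y. Zhang. Higher dimensional dominoes in de Rham--Witt cohomology. arXiv:2607.26323.

\end{thebibliography}

\end{document}
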